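\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,enumerate}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\calC}{\mathcal C}
\newcommand{\calN}{\mathcal N}
\newcommand{\calW}{\mathcal W}
\newcommand{\obs}{\mathrm{obs}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{testprocedure}{Procedure}[section]

\begin{document}

\title{Exact Randomization Tests for Monotone Spillovers\\ under General Interference}
\author{Claude}
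\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hypotheses about the sign or shape of spillover effects do not determine the missing potential outcomes, and the Fisher randomization test can overreject them. This paper shows that one modification restores exact validity: add logistic noise to the observed and to the rerandomized statistic. In every design with locally dependent exposures, Fisher's sharp null then becomes least favorable for the hypothesis that each unit's outcome is monotone in a partially ordered exposure. The same holds for every convex cone of responses that contains no line other than the constants. The test needs no factor-of-two adjustment, network splitting, or normal approximation. The noise is proportional to the number $D$ of exposures that must change together, and this order cannot be reduced. When $D$ is small relative to the square root of the sample size, the test attains the Gaussian power envelope of all valid tests of monotonicity. For Bernoulli designs we obtain the same conclusions without an exposure mapping. In randomized saturation designs, the test requires neither homogeneous interference nor isolated clusters.
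\end{abstract}

\section{Introduction}

Many questions about spillovers concern their sign or shape. A researcher may ask whether outcomes rise with the saturation of a village, whether the returns to treated neighbors diminish, or whether the effect of any one neighbor exceeds a given bound. Monotonicity is also a leading identifying assumption under interference \citep{manski2013,choi2017}. Randomization tests are a natural tool for these questions, because they take the dependence between units from the known design.

The difficulty is that an inequality does not impute a missing outcome. For a binary treatment without interference, \citet{caughey2023} show that imputation is unnecessary: with a suitable statistic, the ordinary test of Fisher's sharp null is valid for the hypothesis that no unit has a positive effect. In general designs with richer exposures this conclusion is false, as Section~\ref{sec:example} shows. Existing finite-sample tests therefore return to comparisons of two objects at a time. \citet{huang2025} split the network, test one pair of adjacent exposure levels on each part, and combine the $p$-values. \citet{liu2026}, building on \citet{zhong2024}, compare two assignments at a time and double the resulting $p$-value. Their simulations show that neither approach dominates: the ranking depends on the shape of the violation. This leaves open whether exact validity under a monotone null must cost power.

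This paper shows that, to first order, it need not. We hold the observed outcomes fixed and redraw the assignment, exactly as for the sharp null, but add an independent logistic variable to each value of the statistic. We call this variable the \emph{jitter}. Nonconstant responses affect the test in two ways. They create dependence that the reference distribution ignores, and they move the statistic away from the rejection region. For a monotone response, both effects are proportional to the amount by which the response varies. The jitter shrinks the first effect until the second outweighs it, unit by unit and at every sample size.

The paper makes three contributions. First, it proves that the sharp null is least favorable for the jittered test (Theorem~\ref{thm:main}). The result covers any design with locally dependent exposures, any connected partial order, and further shape restrictions such as diminishing returns. Any bounded linear statistic with the correct sign under the null can be used after an arbitrarily small perturbation, as can a smooth maximum of many such statistics. The size is exactly $\alpha$, and the order of the jitter cannot be reduced (Proposition~\ref{prop:necessary}). This extends the principle of \citet{caughey2023} to general designs and exposures. \citet{bugni2026} extend that principle in another direction, to two-sample compatibility hypotheses. Both papers compare feasible and infeasible $p$-values assignment by assignment, whereas our comparison holds only in expectation.

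Second, the paper removes the exposure mapping. In a Bernoulli design, each outcome may be an arbitrary monotone function of its neighbors' treatments, and a smaller jitter suffices (Theorem~\ref{thm:bernoulli}). In a saturation design, the identities of treated peers may matter and spillovers may cross cluster boundaries (Corollary~\ref{cor:saturation}).

Third, the paper derives the power envelope of all valid tests of monotonicity against local Gaussian alternatives, and shows that the jittered test attains it (Theorems~\ref{thm:envelope} and~\ref{thm:envelope-network}). Degrees may grow almost as fast as the square root of the sample size. Approaches based on variance estimates and central limit theorems \citep{aronow2017,wu2021} can address the weaker hypothesis of monotone averages, but their guarantees are asymptotic.

Several ingredients come from elsewhere. Interpolation along a coupling is standard in Stein's method \citep{chen2010,rollin2013}. So are smooth maxima and coordinatewise replacement \citep{chatterjee2006,cck2013}. Noise calibrated to sensitivity comes from differential privacy \citep{dwork2006}, and \citet{tian2018} use logistic noise in selective inference. In comparison arguments these tools normally leave an error term. The new step is that the null hypothesis itself cancels that term.

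Section~\ref{sec:setup} gives the setup. Section~\ref{sec:test} presents the test and the main theorem. Section~\ref{sec:network} treats networks without an exposure mapping. Section~\ref{sec:power} studies power, and Section~\ref{sec:application} applies the results to saturation and network experiments. All proofs are in the appendix.

\section{Setup and Notation}\label{sec:setup}

There are $N$ outcome units, which may be individuals or clusters. Potential outcomes are fixed. The assignment $Z$ has a known distribution $P$ with finite support. If the analysis conditions on part of the assignment, $P$ denotes the conditional design.

\subsection{Design and exposures}

Unit $i$ has exposure $W_i=w_i(Z)$, with support $\calW_i$. An exposure may be a saturation level, a count of treated neighbors, or the whole vector of treatments in a neighborhood. Our only restriction on the design is that one exposure can be redrawn without disturbing many others.

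\begin{assumption}[Local dependence]\label{ass:local}
There is an integer $D\ge1$ such that, for each $i$, one can construct $Z\sim P$ jointly with an assignment $\widetilde Z$ that is independent of $w_i(Z)$ and satisfies
\[
\#\{k:w_k(Z)\ne w_k(\widetilde Z)\}\le D\qquad\text{almost surely.}
\]
\end{assumption}

The coupling is used only in proofs. To bound $D$, suppose that $Z=(Z_1,\ldots,Z_J)$ and that $w_i$ depends only on the coordinates in a set $\calN_i$. Write
\[
d=\max_i|\calN_i|,\qquad \Delta=\max_j\#\{i:j\in\calN_i\}.
\]

\begin{lemma}[Common designs]\label{lem:designs}
If the $Z_j$ are independent, Assumption~\ref{ass:local} holds with
$D=\max_i\#\{k:\calN_k\cap\calN_i\ne\varnothing\}\le d\Delta$.
If $Z$ is completely randomized with any number of labels, possibly within strata, it holds with $D=2d\Delta$.
\end{lemma}

\subsection{Potential outcomes}

\begin{assumption}[Potential outcomes]\label{ass:outcomes}
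For each $i$ there is a function $Y_i:\calW_i\to[-1,1]$ such that $Y_i^{\obs}=Y_i(W_i)$.
\end{assumption}

For tests of monotonicity, the bound is not a restriction. A prespecified nondecreasing map into $[-1,1]$, such as rescaling and clipping, preserves the null.

\subsection{Null hypotheses}

For each $i$, let $\calC_i$ be a closed convex cone of functions on $\calW_i$ that contains the constants. We test
\begin{equation}\label{eq:null}
H_0:\qquad Y_i\in\calC_i\quad\text{for all }i=1,\ldots,N.
\end{equation}
Fisher's sharp null, under which every $Y_i$ is constant, is part of $H_0$.

\paragraph{Monotonicity.}
Give $\calW_i$ a partial order $\preceq$ and let $\calC_i$ be the cone of nondecreasing functions. This is the leading case. Effects may vary freely across units.

\paragraph{Diminishing returns.}
For a numerical exposure and bounded outcomes, let $\calC_i$ consist of the nondecreasing concave functions.

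\paragraph{Bounded effects.}
The hypothesis that $Y_i-g_i$ is nondecreasing, for a known function $g_i$, reduces to monotonicity after subtracting $g_i(W_i)$ from the observed outcome. Inverting the tests for $g_i(w)=\beta w$ gives a confidence set for the smallest individual slope. Reversing signs gives one for the largest.

\section{Randomization Tests for Ordered Exposures}\label{sec:test}

\subsection{A motivating example}\label{sec:example}

Let the assignment be a pair of independent fair signs $(V_1,V_2)$. Two units are each exposed to both signs, and their outcomes are $Y_1=V_2$ and $Y_2=V_1$. Both outcomes are nondecreasing. A natural statistic, large when outcomes fall with treatment, is
\begin{equation}\label{eq:example}
T=-\tfrac13(2V_1+V_2)\,Y_1-\tfrac13(V_1+2V_2)\,Y_2 .
\end{equation}
Its mean is $-2/3$.

The ordinary randomization test holds the outcomes fixed and redraws the signs. When $V_1\ne V_2$, the observed statistic is $2/3$. The redrawn statistic equals $2/3$, $0$, and $-2/3$ with probabilities $1/4$, $1/2$, and $1/4$. Thus the $p$-value equals $1/4$ with probability $1/2$, and the test is invalid.

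The negative mean does not help here, because it is concentrated on the assignments with $V_1=V_2$. Smoothing the rejection rule lets the decrease on those assignments offset the increase on the others.

\subsection{Test statistics}

A \emph{score} for unit $i$ is a prespecified function $x:\calW_i\to[-1,1]$ with $\E x(W_i)=0$.

\begin{definition}[Margin]\label{def:margin}
A score $x$ for unit $i$ has margin $\kappa\in[0,1]$ if
\[
\E\{x(W_i)f(W_i)\}\le-\kappa\,\E\bigl|f(W_i)-\E f(W_i)\bigr|
\qquad\text{for every }f\in\calC_i .
\]
\end{definition}

Margin zero says only that the score has the correct sign under the null. A positive margin makes the sign strict for nonconstant responses.

\begin{lemma}[Scores with positive margin]\label{lem:scores}
\leavevmode
\begin{enumerate}[(a)]
\item A score with positive margin exists if and only if $\calC_i\cap(-\calC_i)$ contains only constants. For monotonicity, this holds whenever the comparability graph of $\calW_i$ is connected.
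\item Suppose that all functions in $\calC_i$ are nondecreasing. The rank score
\[
x_i^0(w)=\Prob(W_i\succ w)-\Prob(W_i\prec w)
\]
has margin $1/2$ if the order is total. It has margin $\pi_0/2$ if $\calW_i$ has a least element of probability $\pi_0$.
\item If $x$ has margin zero and $x^0$ has margin $\kappa_0$, then $(1-\eta)x+\eta x^0$ has margin $\eta\kappa_0$ for every $\eta\in[0,1]$.
\end{enumerate}
\end{lemma}

For a total order, the margin $1/2$ does not depend on the number of levels or on their probabilities. Part (c) allows us to aim at any violation, such as a decline between two adjacent levels.

To look in several directions at once, choose scores $x_{im}$ for $m=1,\ldots,M$. For $y\in[-1,1]^N$ and $b>0$, define
\begin{equation}\label{eq:statistic}
T_m(z,y)=\sum_{i=1}^N y_i\,x_{im}(w_i(z)),
\qquad
T(z,y)=b\log\sum_{m=1}^M e^{T_m(z,y)/b}.
\end{equation}
Then $\max_mT_m\le T\le\max_mT_m+b\log M$, and $T=T_1$ when $M=1$.

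\subsection{The jittered randomization test}

Let $F(t)=e^t/(1+e^t)$ be the standard logistic distribution function.

\begin{testprocedure}[Jittered randomization test]\label{proc:test}
Fix the scores and $b>0$ before observing the data.
\begin{enumerate}[(1)]
\item \textit{Jitter the observed statistic.} Draw $L\sim F$ independently of $Z$, and compute $T(Z,Y^{\obs})+bL$.
\item \textit{Form the reference distribution.} Hold $Y^{\obs}$ fixed, and let $Z'\sim P$ and $L'\sim F$ be independent draws.
\item \textit{Compute the $p$-value.} Set
\begin{equation}\label{eq:pvalue}
p=\Prob\bigl\{T(Z',Y^{\obs})+bL'\ge T(Z,Y^{\obs})+bL\bigm| Z,L\bigr\}.
\end{equation}
\end{enumerate}
\end{testprocedure}

In practice, one draws $R$ independent copies of $(Z',L')$. If $R_+$ of them satisfy the inequality in \eqref{eq:pvalue}, one reports $\widehat p=(1+R_+)/(1+R)$.

\begin{theorem}[The sharp null is least favorable]\label{thm:main}
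Suppose Assumptions~\ref{ass:local} and~\ref{ass:outcomes} hold, every score $x_{im}$ has margin $\kappa>0$, and
\[
b\ge 40D/\kappa .
\]
Then, for every $N$, every $M$, and every $\alpha\in(0,1)$,
\[
\Prob\{p\le\alpha\}\le\alpha\qquad\text{under }H_0,
\]
with equality under Fisher's sharp null. The inequality also holds for $\widehat p$, for every $R$. If $M=1$, it suffices that $b\ge14D/\kappa$.
\end{theorem}

The required jitter does not otherwise depend on $N$, $M$, or $\alpha$. The standard deviation of the statistic is typically of order at least $\sqrt N$, so the jitter is negligible when $D/\kappa=o(\sqrt N)$. The next result shows that neither the order $D$ nor the positive margin can be dispensed with. Write $z_\alpha=\Phi^{-1}(1-\alpha)$. When $M=1$, the value $b=0$ denotes the ordinary randomization test.

\begin{proposition}[Necessity of jitter and margin]\label{prop:necessary}
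Let $M=1$, $b\ge0$, and $\alpha\in(0,1/4)$.
\begin{enumerate}[(a)]
\item Let $D\le N/2$ be even, with $(b+\sqrt N)/D\to0$. There are designs satisfying Assumption~\ref{ass:local}, scores with margin $1/3$, and monotone outcomes for which $\liminf\Prob\{p\le\alpha\}\ge2\alpha$.
\item Let $b=o(\sqrt N)$. There are designs with $D=2$, scores with margin zero, and monotone outcomes for which $\Prob\{p\le\alpha\}\to1-\Phi(z_\alpha/\sqrt2)>\alpha$.
\end{enumerate}
\end{proposition}

\section{Networks without an Exposure Mapping}\label{sec:network}

Theorem~\ref{thm:main} allows the exposure to be the full vector of neighboring treatments. In that case, however, $D/\kappa$ grows quickly with the degree. For independent treatments, a different argument gives a much smaller jitter.

Let $Z_1,\ldots,Z_J$ be independent, with $Z_j\sim\mathrm{Bernoulli}(\pi_j)$. The null is
\begin{equation}\label{eq:null-network}
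H_{0,\mathrm{net}}:\qquad
Y_i(z)\le Y_i(z')\quad\text{whenever }z_j\le z_j'\text{ for all }j\in\calN_i .
\end{equation}
Thus $Y_i$ is an arbitrary nondecreasing function of the treatments in $\calN_i$. Fix $a\in(0,1]$. Choose weights $a_{ij}\in[a,1]$ for $j\in\calN_i$, and set $a_{ij}=0$ otherwise. Define $p$ by \eqref{eq:pvalue} with
\begin{equation}\label{eq:network-stat}
T(z,y)=\sum_iy_iX_i(z),\qquad X_i(z)=-\sum_ja_{ij}(z_j-\pi_j).
\end{equation}

\begin{theorem}[Validity without an exposure mapping]\label{thm:bernoulli}
Suppose the outcomes lie in $[-1,1]$. For $B>0$, let $\gamma=\Prob\{\max_i|X_i(Z)|>B\}$. If $b\ge(2B+1)\Delta/a$, then for every $\alpha\in(0,1)$,
\[
\Prob\{p\le\alpha\}\le\alpha+(J+1)\gamma\qquad\text{under }H_{0,\mathrm{net}}.
\]
The last term is zero if $B=d$. It is at most $\delta\in(0,1)$ if
\begin{equation}\label{eq:B}
B=\sqrt{(d/2)\log\{2N(J+1)/\delta\}} .
\end{equation}
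\end{theorem}

With the choice \eqref{eq:B}, $p+\delta$ is a valid $p$-value. For $\delta=1/N$, the jitter is of order $\Delta\sqrt{d\log(NJ)}$, while the statistic typically has standard deviation of order at least $\sqrt{Nd}$. The factor $\sqrt d$ cancels. Apart from a logarithm, what matters is how many outcomes each treatment affects, and not how many treatments affect each outcome.

\section{Power and Asymptotic Optimality}\label{sec:power}

\subsection{Comparison with the ordinary test}

Let $T_{\max}=\max_mT_m$. For $s\ge0$, define
\[
p^0_s=\Prob\{T_{\max}(Z',Y^{\obs})\ge T_{\max}(Z,Y^{\obs})-s\mid Z\}.
\]
Thus $p^0_0$ is the ordinary $p$-value for the sharp null.

\begin{proposition}[Cost of the jitter]\label{prop:cost}
Suppose the conditions of Theorem~\ref{thm:main} hold. Fix $\delta\in(0,1)$ and set $s=b\{\log M+2\log(1/\delta)\}$.
\begin{enumerate}[(a)]
\item For any potential outcomes,
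$\Prob\{p\le\alpha\}\ge(1-\delta)\,\Prob\{p^0_s\le\alpha-\delta\}$.
\item Under $H_0$,
$\Prob\{p^0_s\le\alpha\}\le(\alpha+\delta)/(1-\delta)$.
\item Let $\mu_N=\max_m\E T_m(Z,Y^{\obs})$. If $M$ is fixed and $\mu_N/(\sqrt{ND}+b)\to\infty$, then $p\to0$ in probability.
\end{enumerate}
\end{proposition}

The difference $p^0_s-p^0_0$ is the mass that the reference distribution puts on an interval of length $s$, and it is observable. Suppose that it vanishes in probability for every fixed $\delta$. Then (a) says that the jittered test loses no power to first order, and (b) says that the ordinary test is itself asymptotically valid for $H_0$. Part (b) also gives a finite-sample test with no jitter.

\subsection{The power envelope}

We now compare the test with all of its competitors. Let $H_0$ be the monotone null, and call a test \emph{valid} if it has level $\alpha$ for every real-valued schedule of potential outcomes in $H_0$. Consider the alternative
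\begin{equation}\label{eq:alternative}
Y_i(w)=\theta_i(w)+\varepsilon_i,\qquad \varepsilon_i\stackrel{\mathrm{iid}}{\sim}N(0,1),
\end{equation}
where the $\varepsilon_i$ are independent of $Z$. Power is averaged over the $\varepsilon_i$. Let $\theta_i^*$ be the projection of $\theta_i$ on the nondecreasing functions, in $L^2$ of the distribution of $W_i$, and put $r_i=\theta_i-\theta_i^*$. For $\tau>0$, write $[u]_\tau=\max\{-\tau,\min(u,\tau)\}$.

\begin{theorem}[Efficiency for ordered exposures]\label{thm:envelope}
Suppose Assumption~\ref{ass:local} holds, each unit has a score $x_i^0$ with margin $\kappa_0>0$, and $D/\kappa_0=o(\sqrt N)$. Suppose also that $\max_{i,w}|\theta_i(w)|\le C/\sqrt N$ for a constant $C$, and that
\[
\sum_{i=1}^N\E r_i(W_i)^2\to h^2\in(0,\infty).
\]
\begin{enumerate}[(a)]
\item Every sequence of valid tests has limiting power at most $\Phi(h-z_\alpha)$.
\item Apply Procedure~\ref{proc:test} to the outcomes $[Y_i^{\obs}]_\tau/\tau$, with $M=1$ and
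\[
x_i=(1-\eta)\frac{\sqrt N\,r_i}{2C}+\eta x_i^0,\qquad b=\frac{14D}{\eta\kappa_0}.
\]
Let $\eta\to0$ and $\tau\to\infty$ slowly enough that $\tau b=o(\sqrt N)$. The test is valid for every $N$, and its power converges to $\Phi(h-z_\alpha)$.
\end{enumerate}
\end{theorem}

The alternative can have any shape, including a hump or a trough, and the shape can differ across units. Only its distance $h$ from the monotone cone matters. As with any envelope, the test in (b) is directed at the given alternative. When the direction is unknown, one can use many scores, and Proposition~\ref{prop:cost} applies.

\begin{theorem}[Efficiency on networks]\label{thm:envelope-network}
In the setting of Section~\ref{sec:network}, suppose that $a$, $\pi_j$, $1-\pi_j$, and $|\calN_i|/d$ are bounded away from zero, and that $\Delta^2\log(NJ)=o(N)$. Let $Y_i(z)=\vartheta X_i(z)+\varepsilon_i$, with $\varepsilon_i$ as in \eqref{eq:alternative}, $\vartheta>0$, and $\vartheta^2\sum_i\Var X_i(Z)\to h^2\in(0,\infty)$.
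\begin{enumerate}[(a)]
\item Every sequence of valid tests of $H_{0,\mathrm{net}}$ has limiting power at most $\Phi(h-z_\alpha)$.
\item Apply the test of Theorem~\ref{thm:bernoulli} to $[Y_i^{\obs}]_\tau/\tau$, with $b=(2B+1)\Delta/a$ and $B$ given by \eqref{eq:B} for $\delta=1/N$. Reject when $p+1/N\le\alpha$. This test is valid for every $N$. If $\tau\to\infty$ slowly enough, its power converges to $\Phi(h-z_\alpha)$.
\end{enumerate}
\end{theorem}

The proof of (a) uses only the sharp null. Against these alternatives, testing monotonicity of arbitrary response functions is therefore asymptotically no harder than testing that treatment has no effect at all.

\section{Application: Saturation Designs and Network Experiments}\label{sec:application}

Spillover hypotheses usually restrict only untreated outcomes. Conditioning on focal units, as in \citet{aronow2012}, \citet{athey2018}, and \citet{basse2019}, puts them in the form studied above.

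\subsection{Randomized saturation designs}

Consider the design of \citet{liu2026}. Saturation labels $A_j$ are completely randomized across clusters, possibly within strata. Independently across clusters, $m_j(A_j)$ of the $n_j$ units in cluster $j$ are then treated uniformly at random. We take $m_j$ to be nondecreasing. Let $q_1<\cdots<q_Q$ be the tested labels, with $m_j(q_Q)<n_j$. Condition on the labels of the clusters outside this set, and let $K$ be the number of remaining clusters.

Let $\calN_j$ be a set of clusters, including $j$, whose treatments may affect outcomes in cluster $j$. Define $d$ and $\Delta$ from these sets. The null $H_{0,\mathrm{sat}}$ states that $Y_u(z)\le Y_u(z')$ for every unit $u$ in a remaining cluster $j$ and all supported assignments $z,z'$ such that:
\begin{enumerate}[(i)]
\item $u$ is untreated under both assignments;
\item in each cluster of $\calN_j$, the label under $z$ is at most the label under $z'$, and every unit treated under $z$ is treated under $z'$.
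\end{enumerate}
The homogeneous partial interference assumption and the monotone null of \citet{liu2026} together imply $H_{0,\mathrm{sat}}$ with $\calN_j=\{j\}$. The converse fails, since $H_{0,\mathrm{sat}}$ allows outcomes to depend on which peers are treated.

In each cluster, list the treated units in random order, followed by the untreated units in random order. Take the last $n_j-m_j(q_Q)$ units as focal. Let $\bar Y_j$ be the mean of their outcomes, after a fixed nondecreasing map into $[-1,1]$.

\begin{corollary}[Saturation designs]\label{cor:saturation}
Apply Procedure~\ref{proc:test} to the $\bar Y_j$ in the remaining clusters, with exposures $W_j=(A_k)_{k\in\calN_j}$ ordered coordinatewise, redrawing only the labels. If the scores have margin $\kappa>0$ and $b\ge80d\Delta/\kappa$, the test is valid for $H_{0,\mathrm{sat}}$, conditionally on the lists and unconditionally.
\end{corollary}

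Suppose that the design is unstratified, that $d$, $\Delta$, and $Q$ are bounded, and that the label shares are bounded away from zero. The rank scores then have margin bounded away from zero, and they require only a bounded jitter as $K$ grows.

The test can also be made sensitive to every shape. Take $\calN_j=\{j\}$ and let $\pi_\ell$ be the share of label $q_\ell$. For each $\ell<Q$, the score
\[
\min(\pi_\ell,\pi_{\ell+1})\left(\frac{\1\{w=q_\ell\}}{\pi_\ell}-\frac{\1\{w=q_{\ell+1}\}}{\pi_{\ell+1}}\right)
\]
has margin zero. Mix each of these with the rank score using $\eta=K^{-1/2}$, so that $b$ can be taken of order $\sqrt K$. By Proposition~\ref{prop:cost}(c), a single exact test then detects every decline of the average focal response between adjacent levels that is of larger order than $K^{-1/2}$. This holds however the response behaves at the other levels.

\subsection{Network experiments}

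In a Bernoulli experiment on a network, choose a set of focal units in advance and condition on their treatments. Use the untreated focal units as outcome units, and redraw the treatments of the nonfocal units. Focal units may be adjacent and may share neighbors. Theorem~\ref{thm:bernoulli} then tests monotone spillovers with no exposure mapping. If one assumes that only the number of treated neighbors matters, as in \citet{huang2025}, Theorem~\ref{thm:main} applies with rank-score margin $1/2$ and $D\le d\Delta$. It uses all exposure levels and all untreated focal units in one test.

\begin{remark}[Scope]
When focal units are used, the envelopes of Section~\ref{sec:power} refer to tests based on the focal outcomes in the conditional design. We do not recover the information lost by conditioning. The constants in Theorem~\ref{thm:main} are not optimized. Validity holds at every sample size, but the jitter will dominate in an experiment with a few dozen clusters. Finally, Proposition~\ref{prop:necessary} concerns tests of the form \eqref{eq:pvalue}. We do not know whether another test attains the envelope when $D$ exceeds $\sqrt N$.
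\end{remark}

\appendix

\section{Proofs for the Jittered Randomization Test}

\subsection{Proof of Lemma~\ref{lem:designs}}

For independent coordinates, obtain $\widetilde Z$ from $Z$ by redrawing the coordinates in $\calN_i$. Only units $k$ with $\calN_k\cap\calN_i\ne\varnothing$ can change exposure.

For complete randomization, write $Z_j=\ell_{\sigma(j)}$, where $\ell$ is a fixed list of labels and $\sigma$ is a uniform permutation. Draw a uniform permutation $\widetilde\sigma$ and, independently, a uniform injection $v:\calN_i\to\{1,\ldots,J\}$. Starting from $\widetilde\sigma$, take each $j\in\calN_i$ in turn, and swap the entry in position $j$ with the entry equal to $v(j)$.

Each step preserves the earlier constraints, and each permutation satisfying the new constraint has the same number of preimages. Given $v$, the result $\sigma$ is therefore uniform among the permutations that agree with $v$ on $\calN_i$. Hence $\sigma$ is uniform. The exposure $w_i(Z)$ is a function of $v$, so it is independent of the assignment $\widetilde Z$ defined by $\widetilde\sigma$. At most $2d$ labels differ, and so at most $2d\Delta$ exposures differ. With strata, apply the construction within each stratum.\qed

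\subsection{Proof of Lemma~\ref{lem:scores}}

(a) Suppose that $f$ and $-f$ both lie in $\calC_i$ and that a score has positive margin. Adding the two inequalities in Definition~\ref{def:margin} shows that $f$ is constant.

Conversely, suppose that $\calC_i\cap(-\calC_i)$ contains only constants. The mean-zero elements of $\calC_i$ then form a closed pointed cone in a finite-dimensional space. Some linear functional is strictly negative on its nonzero elements. After rescaling, this functional is $f\mapsto\E\{x(W_i)f(W_i)\}$ for a score $x$. Compactness of the set $\{\E|f(W_i)|=1\}$ in the cone gives a positive margin. Finally, if $f$ and $-f$ are both nondecreasing, then $f$ is constant on each component of the comparability graph.

(b) Let $W$ and $W'$ be independent copies of $W_i$. By symmetry, $x_i^0$ has mean zero and
\[
\E\{x_i^0(W)f(W)\}=-\E\bigl[\{f(W')-f(W)\}\1\{W\prec W'\}\bigr].
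\]
For a total order, the expectation on the right equals $\frac12\E|f(W')-f(W)|$. By Jensen's inequality this is at least $\frac12\E|f(W)-\E f(W)|$. If $w_0$ is a least element, the expectation is at least $\pi_0\E|f(W)-f(w_0)|$, which is at least $\frac12\pi_0\E|f(W)-\E f(W)|$.

(c) This follows from linearity.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Write $x_{im}(z)$ for $x_{im}(w_i(z))$ and $Y(z)$ for the vector $(Y_i(w_i(z)))_{i\le N}$.

\emph{Step 1: the rejection probability.}
For $y\in\mathbb R^N$, let $c(y)$ be the unique solution of
\[
\E F\bigl(\{T(Z',y)-c\}/b\bigr)=\alpha .
\]
The left side is the probability that $T(Z',y)+bL'\ge c$, and it is strictly decreasing in $c$. Hence $p\le\alpha$ if and only if $T(Z,Y^{\obs})+bL\ge c(Y^{\obs})$. Define
\[
S_m(z,y)=\frac{T_m(z,y)-c(y)}{b},\qquad
\psi(z,y)=F\!\left(\frac{T(z,y)-c(y)}b\right)=\frac{\sum_me^{S_m}}{1+\sum_me^{S_m}} .
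\]
Then
\begin{equation}\label{eq:size}
\Prob\{p\le\alpha\}=\E\psi(Z,Y(Z)),\qquad \E\psi(Z,y)=\alpha\quad\text{for every fixed }y .
\end{equation}
This proves the claim under the sharp null.

\emph{Step 2: derivatives.}
Let
\[
q_m(z,y)=\frac{\partial\psi}{\partial S_m}=\frac{e^{S_m}}{(1+\sum_le^{S_l})^2}>0 .
\]
By the implicit function theorem, $c$ is smooth, and its $i$th partial derivative is
\begin{equation}\label{eq:g}
g_i(y)=\frac{\sum_m\E\{q_m(Z',y)x_{im}(Z')\}}{\sum_m\E q_m(Z',y)}\in[-1,1].
\end{equation}
Therefore $|c(y)-c(\widetilde y)|\le\|y-\widetilde y\|_1$, and
\begin{equation}\label{eq:dpsi}
\frac{\partial\psi}{\partial y_i}(z,y)=\frac1b\sum_mq_m(z,y)\{x_{im}(z)-g_i(y)\}.
\end{equation}
Moreover, $\log q_m=S_m-2\log(1+\sum_le^{S_l})$ is $3$-Lipschitz in $(S_1,\ldots,S_M)$ for the maximum norm. It is $1$-Lipschitz if $M=1$.

\emph{Step 3: interpolation.}
Let $\mu_i=\E Y_i(W_i)$ and $f_i=Y_i(W_i)-\mu_i$. For $t\in[0,1]$, set
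\[
y_t(z)=(1-t)\mu+tY(z)\in[-1,1]^N,\qquad \Psi(t)=\E\psi(Z,y_t(Z)).
\]
By \eqref{eq:size}, $\Psi(0)=\alpha$ and $\Psi(1)=\Prob\{p\le\alpha\}$. By \eqref{eq:dpsi},
\begin{equation}\label{eq:dPsi}
\Psi'(t)=\frac1b\sum_{i,m}\E\Bigl[f_i\,q_m(Z,y_t(Z))\,\{x_{im}(Z)-g_i(y_t(Z))\}\Bigr].
\end{equation}
We show that every summand is nonpositive.

\emph{Step 4: coupling.}
Fix $i$, $m$, and $t$, and take $\widetilde Z$ from Assumption~\ref{ass:local} for unit $i$. Abbreviate
\[
y=y_t(Z),\quad \widetilde y=y_t(\widetilde Z),\quad
q=q_m(Z,y),\quad \widetilde q=q_m(\widetilde Z,\widetilde y),\quad
g=g_i(y),\quad \widetilde g=g_i(\widetilde y).
\]
At most $D$ exposures differ between $Z$ and $\widetilde Z$. Hence $\|y-\widetilde y\|_1\le2D$ and $|c(y)-c(\widetilde y)|\le2D$. Likewise, $|T_l(Z,y)-T_l(\widetilde Z,\widetilde y)|\le2D$ and $|T_l(z',y)-T_l(z',\widetilde y)|\le2D$ for all $l$ and $z'$. In both comparisons, each $S_l$ changes by at most $4D/b$.

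Put $\zeta=12D/b$, or $\zeta=4D/b$ if $M=1$. The condition on $b$ gives $\zeta\le0.3\kappa$. By Step 2,
\[
|\log q-\log\widetilde q|\le\zeta,\qquad
|\log q_l(z',y)-\log q_l(z',\widetilde y)|\le\zeta\quad\text{for all }l,z' .
\]
By \eqref{eq:g}, $g$ and $\widetilde g$ are means of one $[-1,1]$-valued function of $(z',l)$ under two distributions. The unnormalized weights of these distributions have log ratio at most $\zeta$ in absolute value. Interpolate linearly between the log weights. The derivative of the mean along this path is the covariance between the function and the log ratio, which is at most $\zeta$ in absolute value. Thus $|g-\widetilde g|\le\zeta$.

Write $x=x_{im}(Z)$. Since $|x-g|\le2$,
\begin{equation}\label{eq:error}
|q(x-g)-\widetilde q(x-\widetilde g)|
\le2|q-\widetilde q|+\widetilde q\,|g-\widetilde g|
\le\widetilde q\,\{2(e^\zeta-1)+\zeta\}\le\kappa\,\widetilde q .
\end{equation}
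The last step uses $e^{0.3}<1.35$ and convexity, which give $2(e^\zeta-1)+\zeta\le\zeta/0.3$ on $[0,0.3]$.

\emph{Step 5: the margin cancels the error.}
The pair $(f_i,x)$ is a function of $W_i$, and the pair $(\widetilde q,\widetilde g)$ is a function of $\widetilde Z$. The two pairs are independent, and $\E f_i=0$. By \eqref{eq:error},
\begin{align*}
\E\{f_i\,q\,(x-g)\}
&\le\E\{f_i\,\widetilde q\,(x-\widetilde g)\}+\kappa\E(|f_i|\,\widetilde q)\\
&=\E(\widetilde q)\,\bigl\{\E(xf_i)+\kappa\E|f_i|\bigr\}\le0 .
\end{align*}
The final inequality is Definition~\ref{def:margin} applied to $Y_i\in\calC_i$. Hence $\Psi'(t)\le0$ in \eqref{eq:dPsi}, and $\Psi(1)\le\Psi(0)=\alpha$.

\emph{Step 6: Monte Carlo.}
Given $(Z,L)$, the count $R_+$ is binomial with parameters $R$ and $p$. So $\Prob\{\widehat p\le\alpha\mid p\}$ is nonincreasing in $p$. We have shown that $p$ is stochastically at least as large as a uniform variable. If $p$ were uniform, $R_+$ would be uniform on $\{0,\ldots,R\}$. It follows that $\Prob\{\widehat p\le\alpha\}\le\alpha$.\qed

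\subsection{Proof of Proposition~\ref{prop:necessary}}

(a) Take $D/2$ copies of each unit in Section~\ref{sec:example}, all exposed to the same pair $(V_1,V_2)$, with the scores in \eqref{eq:example}. For a nondecreasing function $f$ of the pair,
\[
\E|f-\E f|\le\E|f-\E(f\mid V_1)|+\E|\E(f\mid V_1)-\E f|=\E(V_2f)+\E(V_1f),
\]
and both terms on the right are nonnegative. So these scores have margin $1/3$. Give each of the other $N-D$ units its own independent fair sign $V$ as exposure, the score $-V$, and the constant outcome $1$. These scores have margin one. Assumption~\ref{ass:local} holds by Lemma~\ref{lem:designs}.

Let $U$ be the contribution of the other units and of the jitter to the observed statistic, and let $U'$ be an independent copy. Then $U=o_p(D)$. The largest atom of $U$ tends to zero, so $\Prob(U'\ge U\mid U)$ is asymptotically uniform.

On the event $V_1\ne V_2$, the first $D$ units contribute $D/3$ to the observed statistic. They contribute $D/3$ to the reference statistic with probability $1/4$, and at most zero otherwise. On this event,
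\[
p=\tfrac14\Prob(U'\ge U\mid U)+o_p(1).
\]
The event has probability $1/2$ and is independent of $U$. The lower limit of the rejection probability is therefore at least $\frac12\cdot4\alpha$.

(b) Take $N/2$ independent copies of the two-unit experiment, with scores $-V_1$ and $-V_2$ for the two units. These scores have margin zero. Each copy contributes $-2V_1V_2$ to the observed statistic, so $T/\sqrt N\Rightarrow N(0,2)$. Given the data, the reference statistic is a sum of $N$ independent fair signs. The jitter is negligible on this scale, and the claim follows.\qed

\subsection{Proof of Theorem~\ref{thm:bernoulli}}

We may assume that $\alpha+\gamma<1$. Let $G=\{z:\max_i|X_i(z)|\le B\}$, and now define $c(y)$ by
\[
\E\Bigl[F\bigl(\{T(Z',y)-c(y)\}/b\bigr)\1\{Z'\in G\}\Bigr]=\alpha .
\]
Set $S(z,y)=\{T(z,y)-c(y)\}/b$ and $\psi=F(S)$. If $p\le\alpha$, then $T(Z,Y^{\obs})+bL\ge c(Y^{\obs})$. Therefore
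\begin{equation}\label{eq:net-size}
\Prob\{p\le\alpha\}\le\E\psi(Z,Y(Z)),\qquad \E\psi(Z',y)\le\alpha+\gamma\quad\text{for every }y .
\end{equation}
As in \eqref{eq:g}, $\partial c/\partial y_i$ is a weighted average of $X_i$ over $G$. Its absolute value is at most $B$.

Let $H^j=(Z_1',\ldots,Z_j',Z_{j+1},\ldots,Z_J)$, so that $H^0=Z$, $H^J=Z'$, and each $H^j$ has distribution $P$. We claim that
\begin{equation}\label{eq:hybrid}
\E\psi(H^{j-1},Y(Z))-\E\psi(H^j,Y(Z))\le\gamma .
\end{equation}
Summing \eqref{eq:hybrid} over $j$ and using \eqref{eq:net-size} proves the main inequality.

To prove \eqref{eq:hybrid}, condition on all coordinates of $Z$ and $Z'$ other than $Z_j$ and $Z_j'$. Let $z^0$ and $z^1$ be $H^j$ with its $j$th coordinate set to $0$ and $1$. Let $y^0$ and $y^1$ be $Y(Z)$ with $Z_j$ set to $0$ and $1$. The conditional difference equals
\begin{equation}\label{eq:mixed}
\pi_j(1-\pi_j)\bigl\{\psi(z^1,y^1)-\psi(z^0,y^1)-\psi(z^1,y^0)+\psi(z^0,y^0)\bigr\}.
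\end{equation}
It is always at most one. With probability at least $1-\gamma$, one of $z^0$ and $z^1$ lies in $G$. It suffices to show that \eqref{eq:mixed} is nonpositive in that case.

Extend each $X_i$ affinely, and let $z^s$ and $y^t$ be the linear interpolations for $s,t\in[0,1]$. Then $|X_i(z^s)|\le B+1$. Under the null, $y_i^1\ge y_i^0$, with equality unless $j\in\calN_i$. Put $u=\|y^1-y^0\|_1$. The function $S(z^s,y^t)$ satisfies
\[
|\partial_sS|\le\frac\Delta b,\qquad
|\partial_tS|\le\frac{(2B+1)u}{b},\qquad
\partial_s\partial_tS=-\frac1b\sum_ia_{ij}(y_i^1-y_i^0)\le-\frac{au}{b}.
\]
The logistic distribution has $|F''|\le F'$. Hence
\[
\partial_s\partial_t\psi
=F'(S)\,\partial_s\partial_tS+F''(S)\,\partial_sS\,\partial_tS
\le\frac{F'(S)\,u}{b}\left\{-a+\frac{(2B+1)\Delta}{b}\right\}\le0 .
\]
Integrating over $(s,t)$ shows that \eqref{eq:mixed} is nonpositive.

Finally, $|X_i|\le d$ always, and Hoeffding's inequality gives $\gamma\le2N\exp(-2B^2/d)$. These facts give the two choices of $B$.\qed

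\subsection{Proof of Corollary~\ref{cor:saturation}}

Given the labels, the lists are independent uniform permutations of the clusters' units. They are therefore independent of the labels. Given the lists, the treated units in cluster $j$ at label $s$ are the first $m_j(s)$ on its list. These sets are nested in $s$, and at the tested labels they exclude the focal units.

Under $H_{0,\mathrm{sat}}$, conditionally on the lists and the outside labels, $\bar Y_j$ is thus a fixed nondecreasing function of $(A_k)_{k\in\calN_j}$. The remaining labels are still completely randomized. Lemma~\ref{lem:designs} gives $D=2d\Delta$, and Theorem~\ref{thm:main} applies. Averaging over the conditioning gives the unconditional statement.\qed

\section{Proofs for the Power Results}

\subsection{Two auxiliary lemmas}

\begin{lemma}[Covariance bound]\label{lem:cov}
Suppose Assumption~\ref{ass:local} holds, and let $u_i=u_i(W_i)$ satisfy $|u_i|\le A$. Then $\sum_k|\Cov(u_i,u_k)|\le2DA^2$ for each $i$. In particular, $\|\Cov(u)\|_{\mathrm{op}}\le2DA^2$ and $\Var(\sum_iu_i)\le2NDA^2$.
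\end{lemma}

\begin{proof}
Fix $i$, and let $U(z)=\sum_ks_ku_k(w_k(z))$, where $s_k$ is the sign of $\Cov(u_i,u_k)$. Since $\widetilde Z$ is independent of $u_i$,
\[
\sum_k|\Cov(u_i,u_k)|=\E\bigl[(u_i-\E u_i)\{U(Z)-U(\widetilde Z)\}\bigr]\le2DA\,\E|u_i-\E u_i|\le2DA^2 .
\]
The operator norm of a symmetric matrix is at most its largest absolute row sum.
\end{proof}

\begin{lemma}[Local power]\label{lem:power}
Let $Y_i^{\obs}=\theta_i(Z)+\varepsilon_i$, with $\varepsilon_i$ as in \eqref{eq:alternative}. Let $\rho(Z)\in\mathbb R^N$ have mean zero and covariance matrix $\Sigma$. Suppose that $\|\Sigma\|_{\mathrm{op}}\to0$, $\tr\Sigma\to h^2>0$, and
\[
\|\rho(Z)\|_2^2\xrightarrow{p}h^2,\qquad
\langle\rho(Z),\theta(Z)\rangle\xrightarrow{p}h^2,\qquad
\|\theta(Z)\|_2=O_p(1).
\]
Consider the test \eqref{eq:pvalue}, with the observed outcomes held fixed, based on $\sum_i\rho_i(z)[Y_i^{\obs}]_\tau$. If $\tau\to\infty$, its jitter scale tends to zero, and its nominal level tends to $\alpha$, then its power converges to $\Phi(h-z_\alpha)$.
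\end{lemma}

\begin{proof}
Write $[Y_i^{\obs}]_\tau=\varepsilon_i+u_i+v_i$, where
\[
u_i=[\varepsilon_i]_\tau-\varepsilon_i,\qquad v_i=[\theta_i+\varepsilon_i]_\tau-[\varepsilon_i]_\tau .
\]
The $u_i$ are independent and centered, with variance tending to zero. So $\langle\rho(Z),u\rangle$ and $\langle\rho(Z'),u\rangle$ are $o_p(1)$. Each $v_i$ lies between $0$ and $\theta_i$.

\emph{The observed statistic.}
With probability tending to one, $\max_i|\theta_i|\le\tau/2$. On that event $v_i=\theta_i$ unless $|\varepsilon_i|>\tau/2$, and so
\[
\E\bigl\{|\langle\rho(Z),v-\theta\rangle|\bigm|Z\bigr\}\le\|\rho(Z)\|_2\|\theta\|_2\,\Prob\{|\varepsilon_1|>\tau/2\}=o_p(1).
\]
Given $Z$, the term $\langle\rho(Z),\varepsilon\rangle$ is $N(0,\|\rho(Z)\|_2^2)$. Hence the observed statistic converges in distribution to $N(h^2,h^2)$.

\emph{The reference distribution.}
Given $(Z,\varepsilon)$, the term $\langle\rho(Z'),v\rangle$ has mean zero and variance at most $\|\Sigma\|_{\mathrm{op}}\|\theta\|_2^2=o_p(1)$.

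For the remaining term we use the two-copy argument of \citet{hoeffding1952}. Let $Z''$ be another independent draw. Given $(Z',Z'')$, the variables $\langle\rho(Z'),\varepsilon\rangle$ and $\langle\rho(Z''),\varepsilon\rangle$ are jointly normal. Their variances tend to $h^2$ in probability. Their covariance is $\langle\rho(Z'),\rho(Z'')\rangle$, whose second moment is $\tr\Sigma^2\le\|\Sigma\|_{\mathrm{op}}\tr\Sigma\to0$.

Two independent jittered reference statistics thus converge jointly to independent $N(0,h^2)$ variables. It follows that the conditional reference distribution function at $t$ has mean tending to $\Phi(t/h)$ and variance tending to zero. By monotonicity, it converges uniformly in probability. Hence $p\Rightarrow1-\Phi(h+\xi)$ with $\xi\sim N(0,1)$, which gives the claim.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cost}}

Let $u=\log(1/\delta)$, so that $\Prob\{L<-u\}=\Prob\{L'>u\}\le\delta$. On the event $L\ge-u$, the bounds $T_{\max}\le T\le T_{\max}+b\log M$ give $p\le p_s^0+\delta$. Since $L$ is independent of $p_s^0$, part (a) follows. Part (b) follows from (a) at level $\alpha+\delta$ and Theorem~\ref{thm:main}. It is trivial if $\alpha+\delta\ge1$.

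For (c), Lemma~\ref{lem:cov} shows that each $T_m(Z,Y^{\obs})$ has variance at most $2ND$. So the jittered observed statistic is at least $\mu_N-O_p(\sqrt{ND}+b)$. Given $Z$, each $T_m(Z',Y^{\obs})$ has mean zero and variance at most $2ND$. So the jittered reference statistic is $O_p(\sqrt{ND}+b)$. Hence $\E p\to0$.\qed

\subsection{Proof of Theorem~\ref{thm:envelope}}

Projection on a convex cone that contains the constants gives
\[
\E r_i=0,\qquad \E(r_i\theta_i^*)=0,\qquad \E(r_if)\le0\quad\text{for every nondecreasing }f,
\]
where all functions are evaluated at $W_i$. Clipping $\theta_i^*$ at $\pm C/\sqrt N$ preserves monotonicity and cannot increase its distance from $\theta_i$. Hence $|\theta_i^*|\le C/\sqrt N$ and $|r_i|\le2C/\sqrt N$. By Lemma~\ref{lem:cov}, $H^2=\sum_ir_i(W_i)^2$ has variance $O(D/N)$, so $H^2\to h^2$ in probability.

(a) For every value of $\varepsilon$, the schedule $Y_i=\theta_i^*+\varepsilon_i$ belongs to $H_0$. A valid test therefore has level $\alpha$ under the resulting distribution $Q_0$ of the data. Let $\Lambda$ be the likelihood ratio of \eqref{eq:alternative} to $Q_0$. Under $Q_0$ and given $Z$, $\log\Lambda$ is $N(-H^2/2,H^2)$. So $\log\Lambda\Rightarrow N(-h^2/2,h^2)$.

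For any $k>0$, the power of a level-$\alpha$ test is at most
\[
k\alpha+\E_{Q_0}(\Lambda-k)_+=k\alpha+1-\E_{Q_0}\min(\Lambda,k).
\]
Take $k=\exp(hz_\alpha-h^2/2)$. The right side then converges to $\Phi(h-z_\alpha)$.

(b) The function $\sqrt N\,r_i/(2C)$ is a score with margin zero. By Lemma~\ref{lem:scores}(c), $x_i$ has margin $\eta\kappa_0$. Clipping preserves monotonicity, so the test is valid by Theorem~\ref{thm:main}.

Multiply the statistic and the jitter by $2C\tau/\{(1-\eta)\sqrt N\}$. The jitter scale then tends to zero, and the statistic becomes $\sum_i\rho_i[Y_i^{\obs}]_\tau$ with
\[
\rho_i=r_i+\frac{2C\eta}{(1-\eta)\sqrt N}\,x_i^0 .
\]
Here $\sum_i\E\rho_i^2\to h^2$, and $\sum_i\E(\rho_i\theta_i)=\sum_i\E r_i^2+O(\eta)\to h^2$. By Lemma~\ref{lem:cov}, the quantities $\|\Sigma\|_{\mathrm{op}}$, $\Var\|\rho\|_2^2$, and $\Var\langle\rho,\theta\rangle$ are all $O(D/N)$. Also $\|\theta\|_2\le C$. Lemma~\ref{lem:power} completes the proof.\qed

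\subsection{Proof of Theorem~\ref{thm:envelope-network}}

Let $A=(a_{ij})$ and $\rho=\theta=\vartheta X$. The assumptions imply that $\vartheta^2$ is of order $1/(Nd)$. We also have $\|A\|_F^2\le Nd$ and $\|A\|_{\mathrm{op}}^2\le d\Delta$. Therefore $\|\Sigma\|_{\mathrm{op}}=O(\Delta/N)$ and $\tr\Sigma\to h^2$.

The variable $\|\rho\|_2^2$ is a quadratic form, with matrix $\vartheta^2A^\top A$, in independent, centered, bounded variables. Its variance is
\[
O\bigl(\vartheta^4\|A^\top A\|_F^2\bigr)=O\bigl(\vartheta^4\|A\|_{\mathrm{op}}^2\|A\|_F^2\bigr)=O(\Delta/N).
\]
Hence $\|\rho\|_2^2\to h^2$ in probability.

Part (a) now follows as in Theorem~\ref{thm:envelope}(a), with the sharp null $Y_i=\varepsilon_i$ as $Q_0$ and $H^2=\|\rho\|_2^2$.

For (b), validity follows from Theorem~\ref{thm:bernoulli}. Multiply the statistic and the jitter by $\vartheta\tau$. The jitter scale becomes
\[
\vartheta\tau b=O\Bigl(\tau\Delta\sqrt{\log(NJ)/N}\Bigr),
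\]
which tends to zero if $\tau$ grows slowly enough. Lemma~\ref{lem:power} gives the limiting power.\qed

\end{document}
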